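\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tab}[1]{\begin{array}{|cc}#1\\ \hline\end{array}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title[The Bergeron--Chen basis]{A short proof of the Bergeron--Chen basis
for alternating harmonics of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n^{k,l}$ be the space of diagonally alternating harmonic polynomials
of bidegree $(\binom n2-k,l)$. Bergeron and Chen attached a product $F_T$ of
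determinants in the operators $E_a=\sum_i y_i\partial_{x_i}^a$ to each framed
tableau $T$, and showed that for $k<n$ these operators, applied to the
Vandermonde determinant, give a basis of $A_n^{k,l}$. The basis is indexed by
partitions through an insertion algorithm. We give a short proof of both
results. The leading term of $F_T$ is read off from the Cauchy--Binet formula.
A framed tableau is a rigged partition, and on rigged partitions the insertion
is a crystal operator with an evident inverse. No $(q,t)$-Catalan
combinatorics is used.
\end{abstract}

\maketitle

\section{Introduction}

Diagonal harmonics link Macdonald polynomials with the representations of the
symmetric group $\mathcal S_n$. They are the polynomials in
$\mathbb Q[x_1,\ldots,x_n,y_1,\ldots,y_n]$ killed by
$\sum_i\partial_{x_i}^a\partial_{y_i}^b$ whenever $a+b>0$. We write
$A_n^{k,l}$ for the space of those that alternate under the diagonal action of
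$\mathcal S_n$ and are homogeneous of degree $\binom n2-k$ in $x$ and $l$ in
$y$. Put
\[
 \Delta_n=\prod_{i<j}(x_i-x_j),\qquad
 E_a=\sum_{i=1}^n y_i\partial_{x_i}^a\quad(a>0),
\]
and let $\cP_{k,l}$ be the set of partitions of $k$ with exactly $l$ parts. The
alternating case of Haiman's operator theorem~\cite{Haim} states that
\begin{equation}\label{eq:span}
 A_n^{k,l}=\operatorname{Span}
 \{E_{\lambda_1}\cdots E_{\lambda_l}\Delta_n:\lambda\in\cP_{k,l}\}.
\end{equation}
This is the starting point of Bergeron and Chen~\cite{BC}, and it is the only
result that our proof quotes.

In~\cite{BC} one finds a class of \textsl{framed} tableaux, an operator $F_T$
for each of them, and an insertion $T\leftarrow x$. Let $\cF_{k,l}$ be the set
of framed tableaux with $l$ cells and entries adding up to $k$. The main result
\cite[Theorem~8.2 and Corollary~8.3]{BC} says that inserting the parts of
$\lambda$ one after another defines a bijection
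$\lambda\mapsto(\emptyset\leftarrow\lambda)$ from $\cP_{k,l}$ to $\cF_{k,l}$,
and that
\[
 \{F_{\emptyset\leftarrow\lambda}\Delta_n:\lambda\in\cP_{k,l}\}
 \quad\text{is a basis of $A_n^{k,l}$ when $k<n$.}
\]
The proof there expands $F_T\Delta_n$ in lattice determinants with the help of
a sign-reversing involution. It shows that the insertion is injective by an
analysis of five cases, one of them inductive. Surjectivity then comes from the
value of $\dim A_n^{k,l}$, which rests on the $(q,t)$-Catalan theorems of
Haiman~\cite{Haim} and of Garsia and Haglund~\cite{GHag}. The authors mention
that the basis can be reached more directly, without giving the argument. Later,
Lee and Li~\cite{LL} computed the dimension in a wider range, and Carlsson and
Oblomkov~\cite{CO} found a basis of all alternating coinvariants. Both papers
construct other bases, and we know of no second proof of the result above.

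Our proof has two steps. The Cauchy--Binet formula shows that the leading
monomial of $F_T\Delta_n$ records the lengths and the sums of the rows of $T$
(Section~\ref{sec:F}). These numbers form a rigged partition
(Section~\ref{sec:framed}), on which the insertion lengthens one row and lowers
some riggings by $2$ (Section~\ref{sec:ins}). The bijection
(Theorem~\ref{thm:bij}) and the basis (Corollary~\ref{cor:basis}) follow at
once. Section~\ref{sec:taquin} is not needed for these proofs. It checks that
our insertion and its inverse are the maps computed by the algorithms
of~\cite{BC}, once a slip in one stopping rule is corrected
(Remark~\ref{rem:stop}).

The tools are known ones. The columns of $T$ give Hankel minors, whose
Cauchy--Binet expansion is classical; Conca~\cite{Co} built a different basis
of a polynomial ring from products of such minors. That rigged partitions and
partitions are equinumerous is familiar from the sum side of the
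Andrews--Gordon identities, and another bijection is sketched in the
introduction of~\cite{FJMMT}. The operators $e$ and $f$ of
Section~\ref{sec:ins} are the rank one case of Schilling's crystal operators
on rigged configurations \cite[Definition~3.3]{Sch}. What we add is the
observation that they govern the insertion of~\cite{BC}, and the resulting
proof.

\section{F-Operators and their leading terms}\label{sec:F}

Tableaux have positive integer entries and are drawn with row $1$ at the
bottom. The entry of $T$ in row $i$ and column $j$ is $t_{i,j}$, and
$t_{i,j}=\infty$ outside $T$. Row $i$ has length $\mu_i$ and sum $s_i$, both
zero above the top row. The \textsl{weight} of $T$ is $|T|=\sum_i s_i$. We call
$T$ \textsl{spaced} if its entries increase by at least $2$ at each step up a
column.

\begin{definition}
For a column $t=(t_1,\ldots,t_m)$ of a spaced tableau $T$, read upwards, let
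\[
 F_t=\det\big\|E_{t_j+i-j}\big\|_{i,j=1}^m .
\]
The operator $F_T$ is the product of the $F_t$ over the columns of $T$.
\end{definition}

Reversing the rows and the columns of this matrix gives the one in~\cite{BC}.
If $T$ has $l$ cells and weight $k$, then $F_T$ is a linear combination of the
products in~\eqref{eq:span}, so $F_T\Delta_n\in A_n^{k,l}$.

We order Laurent monomials lexicographically, with $y_1>x_1>y_2>x_2>\cdots$.
The operators $y_i$ and $z_i=\partial_{x_i}$ generate a commutative polynomial
ring, in which we give $y^\alpha z^\beta$ the rank of $y^\alpha x^{-\beta}$.
Both orders respect multiplication.

\begin{proposition}\label{prop:lead}
If $T$ is spaced and $|T|<n$, then the leading monomial of $F_T\Delta_n$ is
$\prod_{i=1}^n y_i^{\mu_i}x_i^{\,n-i-s_i}$.
\end{proposition}

\begin{proof}
Since $E_{t_j+i-j}=\sum_p z_p^{\,i}\,y_p\,z_p^{\,t_j-j}$, the Cauchy--Binet
formula gives
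\[
 F_t=\sum_{p_1<\cdots<p_m}y_{p_1}\cdots y_{p_m}\,
 \det\big\|z_{p_a}^{\,i}\big\|_{a,i}\,
 \det\big\|z_{p_a}^{\,t_j-j}\big\|_{a,j}.
\]
The exponents $i$ and $t_j-j$ are strictly increasing. Our order prefers a low
power of $z_{p_1}$, then of $z_{p_2}$, and so on, so each determinant is led by
its diagonal term. The summand is therefore led by
$\prod_a y_{p_a}z_{p_a}^{t_a}$, and this is largest for $p_a=a$. Multiplying
over the columns, we see that $F_T$ is led by $y^\mu z^s$.

The operator $y^\alpha z^\beta$ sends $x^\gamma$ to a multiple of
$y^\alpha x^{\gamma-\beta}$, and $\Delta_n$ is led by $x^\delta$ with
$\delta_i=n-i$. Hence the two leading monomials give a multiple of
$y^\mu x^{\delta-s}$, and every other pair gives a multiple of a smaller
monomial. The first multiple is nonzero, because each row of $T$ satisfies
$s_i\le |T|-(i-1)\le n-i$.
\end{proof}

In the language of~\cite{BC}, the leading diagram of $F_T\Delta_n$ has the
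cells $(n-i-s_i,\mu_i)$.

\section{Framed tableaux and rigged partitions}\label{sec:framed}

It is convenient to use the \textsl{reduced entries} and the \textsl{riggings}
\[
 u_{i,j}=t_{i,j}-(2i-1),\qquad J_i=s_i-(2i-1)\mu_i .
\]
A tableau is spaced exactly when its reduced entries are nonnegative and
increase weakly up the columns. The \textsl{framing condition} of~\cite{BC} on
a partition $\mu$ and row sums $s$ becomes
\begin{equation}\label{eq:cond}
 J_i\ge0,\qquad\text{and}\qquad J_i\le J_{i+1}\ \text{ if }\ \mu_i=\mu_{i+1}.
\end{equation}

\begin{definition}\label{def:framed}
Given $(\mu,s)$ satisfying~\eqref{eq:cond}, fill the rows of $\mu$ from the top
down, each from left to right, by the rule
\begin{equation}\label{eq:rule}
 u_{i,j}=\min\big(u_{i+1,j},\lfloor a/b\rfloor\big).
\end{equation}
Here $a=J_i-u_{i,1}-\cdots-u_{i,j-1}$ is the amount still to be placed, and
$b=\mu_i-j+1$ is the number of cells left. The tableaux so obtained are called
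\textsl{framed}.
\end{definition}

A weakly increasing sequence of integers is \textsl{balanced} if its terms
differ by at most $1$. There is one balanced sequence of length $b$ and sum
$a$, and it starts with $\lfloor a/b\rfloor$.

\begin{lemma}\label{lem:framed}
The reduced entries given by~\eqref{eq:rule} are nonnegative, increase weakly
along rows and up columns, and have row sums $J_i$. If $u_{i,j}<u_{i+1,j}$,
then no reduced entry of row $i$ exceeds $u_{i,j}+1$.
\end{lemma}

\begin{proof}
Columns increase by construction. Assume the lemma for the rows above row $i$.
The average $a/b$ starts at $J_i/\mu_i\ge0$ and never decreases along the row,
since $u_{i,j}\le a/b$. So row $i$ is nonnegative and weakly increasing.

Suppose that $u_{i,j}<u_{i+1,j}$ for some $j$. Then
$u_{i,j}=\lfloor a/b\rfloor$, and the balanced sequence of length $b$ and sum
$a$ has terms at most $u_{i,j}+1\le u_{i+1,j}$. The rule therefore ends the row
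with this sequence, which proves the remaining claims. If there is no such $j$,
then row $i$ is a copy of row $i+1$. Its sum $J_{i+1}$ is at most $J_i$
by~\eqref{eq:rule}, and at least $J_i$ by~\eqref{eq:cond}.
\end{proof}

\begin{remark}
The framing procedure of~\cite{BC} treats a block of columns of equal height at
once. It forms the balanced sequence $\rho$ of length $b$ and sum $a$. If
$\rho$ nowhere exceeds the row above on the block, it writes $\rho$ there, and
otherwise it copies the row above. This agrees with~\eqref{eq:rule}. Indeed, by
induction the row above is balanced or infinite on the block, and two balanced
sequences of equal length are comparable term by term. If $\rho$ is the smaller
one, then~\eqref{eq:rule} writes $\rho$. If not, it copies the row above, since
writing less than $\rho$ only raises the later averages. In both cases the new
row is balanced on the block.
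\end{remark}

We call the pairs $(\mu_i,J_i)$ the \textsl{strings} of $T$. Apart from
$J_i\ge0$, condition~\eqref{eq:cond} only prescribes the order in which they
are listed. Thus \textsl{a framed tableau is the same thing as a finite
multiset of pairs $(h,J)$ with $h\ge1$ and $J\ge0$}, that is, a rigged
partition. Its weight and its smallest entry are given by
\begin{equation}\label{eq:weight}
 |T|=\sum_i J_i+\sum_{i,i'}\min(\mu_i,\mu_{i'}),\qquad
 t_{1,1}=1+\min_i\lfloor J_i/\mu_i\rfloor ,
\end{equation}
the second formula being~\eqref{eq:rule} for the first column. The
rule~\eqref{eq:rule} commutes with adding a constant to all entries. So for
any integer $c>-t_{1,1}$, adding $c$ to the entries of $T$ gives a framed
tableau $T+c$, with strings $(h,J+ch)$.

\section{Insertion and removal}\label{sec:ins}

The \textsl{excess} of a string $(h,J)$ is $h-J$. We adjoin the empty string
$(0,0)$ to every framed tableau $T$, and let $\varepsilon\ge0$ be the largest
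excess of a string. By~\eqref{eq:weight}, we have $\varepsilon>0$ exactly when
$T$ contains the entry $1$.

\begin{definition}
To obtain $fT$, take a longest string $(h,J)$ of excess $\varepsilon$. Replace
it by $(h+1,J)$, and subtract $2$ from the rigging of every other string of
length greater than $h$.

To obtain $eT$ when $\varepsilon>0$, take a shortest string $(h+1,J)$ of excess
$\varepsilon$. Replace it by $(h,J)$, and add $2$ to the rigging of every other
string of length greater than $h$.
\end{definition}

These are the rules of~\cite{Sch}, where a string carries the label $J-h$.

\begin{lemma}\label{lem:ef}
The map $f$ is a bijection from all framed tableaux to those that contain $1$,
with inverse $e$. It adds one cell and raises the weight by $1$.
\end{lemma}

\begin{proof}
Let $f$ select $(h,J)$. A longer string has excess at most $\varepsilon-1$,
hence rigging at least $J+2$, so the riggings stay nonnegative. In $fT$ the new
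string has excess $\varepsilon+1$. The strings longer than $h$ have excess at
most $\varepsilon+1$, and the others at most $\varepsilon$. Thus $e$ selects
the new string, and $efT=T$.

Let $e$ select $(h+1,J)$. If $h=0$, then $J=0$ and the new string is the empty
one. In $eT$ the new string has excess $\varepsilon-1$. The strings longer than
$h$ have excess at most $\varepsilon-2$, and the others at most
$\varepsilon-1$. Thus $f$ selects the new string, and $feT=T$.

Finally, if $f$ lowers $N$ riggings, then the first sum in~\eqref{eq:weight}
loses $2N$ and the second gains $2N+1$.
\end{proof}

\begin{definition}\label{def:ins}
For a framed tableau $T$, let
\begin{align*}
 T\leftarrow x&=f\big(T-(x-1)\big)+(x-1) &&\text{if } 1\le x\le t_{1,1},\\
 {}_xT&=e\big(T-(x-1)\big)+(x-1) &&\text{if } x=t_{1,1}<\infty .
\end{align*}
For $\lambda_1\ge\cdots\ge\lambda_l>0$, let
$\emptyset\leftarrow\lambda=
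(\cdots(\emptyset\leftarrow\lambda_1)\cdots)\leftarrow\lambda_l$.
\end{definition}

\begin{example}
Inserting the parts of $(6,6,3,2,1)$ gives, with the original entries,
\[
 \begin{array}{|c}6\\ \hline\end{array}\ \to\
 \tab{6&6}\ \to\
 \tab{5&\\3&7}\ \to\
 \tab{6&6\\2&3}\ \to\
 \tab{5&\\3&7\\1&2}\ .
\]
The fourth tableau has strings $(2,3)$ and $(2,6)$, both of negative excess.
So $f$ selects the empty string and returns $(2,1),(2,4),(1,0)$.
\end{example}

\section{The correspondence with partitions and the basis}\label{sec:bij}

\begin{theorem}\label{thm:bij}
{\rm (a)} For each $x\ge1$, the map $T\mapsto(T\leftarrow x)$ is a bijection
from the framed tableaux with all entries at least $x$ to those with smallest
entry $x$. Its inverse is $T\mapsto{}_xT$.

{\rm (b)} The map $\lambda\mapsto(\emptyset\leftarrow\lambda)$ is a bijection
from $\cP_{k,l}$ to $\cF_{k,l}$. Its inverse removes the smallest entry
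repeatedly and records the values removed.
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:ef}, shifted by $x-1$. The same lemma shows that
inserting $x$ adds one cell and raises the weight by $x$. Likewise, appending a
part $x$ is a bijection from the partitions with all parts at least $x$ to
those with smallest part $x$. By induction on $l$, the map in (b) is therefore
a bijection that takes the smallest part to the smallest entry.
\end{proof}

\begin{corollary}\label{cor:basis}
If $k<n$, then
\[
 \{F_T\Delta_n:T\in\cF_{k,l}\}
 =\{F_{\emptyset\leftarrow\lambda}\Delta_n:\lambda\in\cP_{k,l}\}
\]
is a basis of $A_n^{k,l}$. In particular $\dim A_n^{k,l}=|\cP_{k,l}|$.
\end{corollary}

\begin{proof}
A framed tableau is spaced and is determined by $(\mu,s)$. By
Proposition~\ref{prop:lead}, the polynomials $F_T\Delta_n$ have distinct
leading monomials, so they are independent. There are $|\cP_{k,l}|$ of them by
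Theorem~\ref{thm:bij}, and $\dim A_n^{k,l}\le|\cP_{k,l}|$ by~\eqref{eq:span}.
\end{proof}

\begin{remark}
The square matrix that expresses the $F_T$ in the products
$E_{\lambda_1}\cdots E_{\lambda_l}$ does not depend on $n$, and taking $n>k$
shows that it is invertible. Hence the $F_T\Delta_n$ span $A_n^{k,l}$ for every
$n$, and they form a basis whenever $\dim A_n^{k,l}=|\cP_{k,l}|$. Lee and
Li~\cite{LL} prove this equality for $0\le k-l\le n-3$ and $k+l\le\binom n2$,
so the basis persists in that range.
\end{remark}

\section{Bumping and taquin}\label{sec:taquin}

In \cite[Section~7]{BC} the tableaux $T\leftarrow x$ and ${}_xT$ are defined by
algorithms. These commute with adding a constant to $x$ and to all entries, so
we take $x=1$. Until Remark~\ref{rem:stop}, \textsl{entry} means reduced entry.

\smallskip\noindent
\textsl{Step 1 for insertion.} Insert $v=0$ in row $1$. If the row has an entry
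$v'\ge v+2$, the leftmost one is replaced by $v$, and $v'-2$ is inserted in the
next row. Otherwise $v$ joins the row. Each row is then sorted.

\smallskip\noindent
\textsl{Step 1 for removal.} Delete the $0$ in cell $(1,1)$ and slide the hole
out. From $(i,j)$ it moves right if $u_{i+1,j}\ge u_{i,j+1}$, and up otherwise.
An entry that slides down gains $2$, and its new row is sorted.

\smallskip\noindent
\textsl{Step 2.} Make passes $i=1,2,\ldots$ as follows. Every entry above a $0$
of row $i$ is reset to $0$. If row $i$ ends with an entry at least $3$, every
entry above a $1$ of row $i$ is reset to $1$. The total $d_{i+1}$ taken from
row $i+1$ is credited to the sum of row $i$. In removal, the loop stops on
reaching a row with no entry $\ge2$ or no entry $\le1$. In insertion, it stops
on reaching a row with no entry $\ge2$, \textsl{unless a $2$ was bumped from
that row}. (For the last clause see Remark~\ref{rem:stop}.)

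\smallskip\noindent
\textsl{Step 3.} Output the framed tableau with the new shape and row sums.

\begin{proposition}\label{prop:same}
The two algorithms are well defined, and they output $fT$ and $eT$.
\end{proposition}

\begin{proof}
Let row $i$ of $T$ have $\alpha_i$ zeros and $\beta_i$ entries $\le1$. Both
sequences decrease weakly, and Lemma~\ref{lem:framed} gives
\begin{equation}\label{eq:copy}
 \begin{aligned}
 \alpha_{i+1}&=\alpha_i&&\text{if row $i$ has an entry $\ge2$,}\\
 \beta_{i+1}&=\beta_i&&\text{if row $i$ has an entry $\ge3$.}
 \end{aligned}
\end{equation}
Call a row \textsl{low} if it has no entry $\ge2$; this includes the empty row
above $T$. The excess $\sum_j(1-u_{i,j})$ of row $i$ is at most $\alpha_i$, with
equality exactly for low rows. By~\eqref{eq:copy}, the first low row has
$\alpha_1$ zeros, so $\varepsilon=\alpha_1$ and $f$ selects this row. If
$\alpha_1>0$, the last row with $\alpha_1$ zeros is low, and $e$ selects it.

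\smallskip\noindent
\textbf{Insertion.} Let $r$ be the first low row, let $h=\mu_r$, and let $w$ be
row $r$ with a $0$ put in front. The rows below $r$ are longer than $h$. Let
$p\le r$ be the first row without a $2$. For $p\le i<r$, it follows
from~\eqref{eq:copy} that row $i$ consists of a copy of row $r$, an entry
$v_i\ge3$, and possibly further entries. So Step~1 changes a $2$ to a $0$ in
each row below $p$, and makes row $p$ begin with $w$. It also moves each $v_i$
up one cell, where it becomes $v_i-2$.

Each of the rows $1,\ldots,p$ has gained one $0$ and kept its ones, so
by~\eqref{eq:copy} the passes $i<p$ change nothing. Let $q\le r$ be the first
row from $p$ on whose new length is $h+1$. For $p\le i<q$, pass $i$ copies $w$
into row $i+1$, with $d_{i+1}=v_i-2$. Row $q$ is then $w$, and the loop stops.
The new riggings of rows $1,\ldots,r$ are
\[
 J_1-2,\ \ldots,\ J_{q-1}-2,\quad J_r,\quad J_q-2,\ \ldots,\ J_{r-1}-2,
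\]
and rows $q,\ldots,r$ have length $h+1$. These are the strings of $fT$. They
are in the order~\eqref{eq:cond}: we have $J_i-2\ge J_r$ for $i<r$ by the proof
of Lemma~\ref{lem:ef}, and equality holds if $i<q$ and $\mu_i=h+1$, since row
$i$ of $T$ is then row $r$ followed by a $2$.

\smallskip\noindent
\textbf{Removal.} Let $q$ be the last row with $\alpha_1$ zeros, let
$h+1=\mu_q$, and let $w$ be row $q$ without its first $0$. Let $r$ be the
height of column $h+1$. The hole runs right to column $\alpha_1$, up to row
$q$, right to column $h+1$, and up to row $r$. So Step~1 changes a $0$ to a $2$
in each row below $q$, and makes row $q$ begin with $w$. For $q\le i<r$, row
$i$ now ends with $v_i=u_{i+1,h+1}+2\ge3$, and row $r$ has lost its last cell.

As before, the passes $i<q$ change nothing. If $h>0$ they are all made, since
these rows contain a $2$ and at least $h$ entries $\le1$. For $q\le i<r$, pass
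$i$ then copies $w$ into row $i+1$, with $d_{i+1}=J_{i+1}-(v_i-2)-J_q$, and the
loop stops at row $r$. If $h=0$, Step~2 changes nothing, and the same formula
correctly gives $d_{i+1}=0$. The new riggings of rows $1,\ldots,r$ are
\[
 J_1+2,\ \ldots,\ J_{q-1}+2,\quad J_{q+1}+2,\ \ldots,\ J_r+2,\quad J_q .
\]
These are the strings of $eT$. They are in the order~\eqref{eq:cond}, because
the strings of $T$ of length $h$ have excess less than $\varepsilon$, hence
rigging at least $J_q$.
\end{proof}

\begin{remark}\label{rem:stop}
The clause ``unless a $2$ was bumped from that row'' is missing from the
pseudocode in the arXiv text of~\cite{BC}. It is what the authors use, since
Case~5 of the proof of their Theorem~8.2 takes the loop to continue past such a
row. It cannot be dropped. Without it, inserting $1$ in either of the framed
tableaux (shown with their original entries)
\[
 \tab{6&6\\2&3}\qquad\text{and}\qquad \tab{6&\\4&\\2&5}
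 \qquad\text{would give}\qquad \tab{6&\\4&5\\1&2}\ ,
\]
and the partitions $(6,6,3,2,1)$ and $(6,5,4,2,1)$ would have the same image.
The set $\cF_{k,l}$, and with it the basis $\{F_T\Delta_n\}$, does not depend on
this point.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BC}
{\sc N. Bergeron and Z. Chen}, {\em Bases for diagonally alternating harmonic
polynomials of low degree}, J. Combin. Theory Ser. A 118 (2011), 37--57. We
refer to the text of arXiv:0905.0377.

\bibitem{CO}
{\sc E. Carlsson and A. Oblomkov}, {\em Affine Schubert calculus and double
coinvariants}, arXiv:1801.09033.

\bibitem{Co}
{\sc A. Conca}, {\em Straightening law and powers of determinantal ideals of
Hankel matrices}, Adv. Math. 138 (1998), 263--292.

\bibitem{FJMMT}
{\sc B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama}, {\em Particle
content of the $(k,3)$-configurations}, arXiv:math/0212348.

\bibitem{GHag}
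{\sc A.~M. Garsia and J. Haglund}, {\em A proof of the $q,t$-Catalan positivity
conjecture}, Discrete Math. 256 (2002), 677--717.

\bibitem{Haim}
{\sc M. Haiman}, {\em Vanishing theorems and character formulas for the Hilbert
scheme of points in the plane}, Invent. Math. 149 (2002), 371--407.

\bibitem{LL}
{\sc K. Lee and L. Li}, {\em $q,t$-Catalan numbers and generators for the
radical ideal defining the diagonal locus of $(\mathbb C^2)^n$}, Electron. J.
Combin. 18 (2011), no.~1, P158.

\bibitem{Sch}
{\sc A. Schilling}, {\em Crystal structure on rigged configurations}, Int.
Math. Res. Not. 2006, Art. ID 97376; arXiv:math/0508107.

\end{thebibliography}
\end{document}
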